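\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sum rules for elastic hadron scattering and the black disk limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that total absorption and a dominantly imaginary amplitude force $I_0=\frac12\int dt\sqrt{\frac1\pi\frac{d\sigma}{dt}}$ to approach $1$ at high energy. We show that they do not, and find what holds instead. For an absorptive profile of any shape, with $x=\sigma_{el}/\sigma_{tot}$, we prove $I_0^2\ge\pi^2x^3/[3(1-2x)]$. Thus $I_0$ diverges in the black disk limit, and the power of $1-2x$ is optimal. For monotone profiles we obtain an upper bound with the best constant, and from it a sum rule over $d\sigma/dt$ which is saturated if and only if the black disk limit is reached. For a wide class of real eikonals, $I_0^2(1-2x)$ tends to the universal number $4\ln2\,\Gamma(1/4)^4/\pi^5$. If the original sum rule does hold, the Froissart--Martin bound is lowered by a factor of $8$.
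\end{abstract}

\maketitle

Whether hadrons become black at very high energy cannot yet be computed from QCD. Nor can it be read directly from data, since away from the forward direction one measures the modulus of the elastic amplitude but not its phase. Relations which rest on unitarity and analyticity \cite{froissart,martin} and contain only measured cross-sections are therefore of special value. Below we derive several such relations for the integral of this modulus over the momentum transfer.

Let $s$ be the squared CM energy and $t=-q^2$ the momentum transfer. Neglecting spin and Coulomb effects, we write
$$
\frac{d\sigma}{dt}=\pi|F(s,t)|^2,\qquad \sigma_{tot}=4\pi\,{\rm Im}F(s,0), \eqno(1)
$$
and work throughout in the impact parameter representation
$$
F(s,t)=i\int_0^\infty b\,db\,J_0(qb)\tilde F(s,b),\qquad \tilde F=1-\eta e^{2i\delta_R},\qquad 0\le\eta\le1. \eqno(2)
$$
The profile $G={\rm Re}\,\tilde F$ lies between $0$ and $2$, and its transform is $f(q)={\rm Im}F$. We often omit the argument $s$, and $C$ denotes a constant which may change from line to line. Define
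$$
R^2=\frac{\sigma_{tot}}{2\pi}=\frac1\pi\int d^2b\,G,\qquad X=\frac{\sigma_{el}}{\sigma_{tot}},\qquad x=\frac1{\sigma_{tot}}\int d^2b\,G^2,\qquad \epsilon=1-2x. \eqno(3)
$$
Thus $x$ is the part of $X$ due to ${\rm Im}F$, and by dominance of the imaginary part we mean $X-x\to0$. If $\sin2\delta_R$ keeps one sign, this difference is controlled by $\rho={\rm Re}F(s,0)/{\rm Im}F(s,0)$:
$$
0\le X-x=\frac1{\sigma_{tot}}\int d^2b\,(\eta\sin2\delta_R)^2\le\frac1{\sigma_{tot}}\int d^2b\,|\eta\sin2\delta_R|=\frac{|\rho|}2. \eqno(4)
$$
We call the profile \emph{monotone} if $G\le1$ and $G$ does not increase with $b$.

Pancheri, Srivastava and Staffolani \cite{pss} introduced the observable
$$
I_0(s)=\frac12\int_{-\infty}^0dt\,\sqrt{\frac1\pi\frac{d\sigma}{dt}}=\int_0^\infty q\,dq\,|F|. \eqno(5)
$$
They took $\eta$ to rise with $b$, and $\delta_R$ to fall from a small central value without changing sign. Their profiles are therefore monotone and obey Eq.~(4). They argued that
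$$
1-\eta(s,0)\le I_0(s)\le1+\frac{\rm const}{\ln(s/s_0)}, \eqno(6)
$$
so that total absorption, $\eta(s,0)\to0$, would give $I_0\to1$. Later work \cite{grau,fagundes,review} used the signed integrals of ${\rm Im}F$ and ${\rm Re}F$ and linked them to the black disk limit $X\to1/2$. Those sum rules follow from Fourier inversion and are not in question here. Like the direct reconstructions of the central profile \cite{alkin,kmr}, however, they need a model for the phase. Fits to forward data have meanwhile suggested a black disk with an edge of constant thickness \cite{bh,edge}.

Our aim is to determine the actual behavior of $I_0$. The upper bound in Eq.~(6) will turn out to fail. In its place we obtain the lower bounds (7), (8), (14) and (15), the upper bound (23), and the sum rules (24) and (28).

We start with lower bounds that need no assumption on the shape of the profile. We may suppose $I_0<\infty$. Then $G(b)=\int q\,dq\,J_0(qb)f(q)$ is continuous and vanishes at infinity.

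The first bound is an application of the entropic uncertainty relation \cite{beckner}. If $\psi$ has unit $L^2$ norm in the plane and $\hat\psi(\xi)=\int d^2b\,\psi\,e^{-2\pi i\xi\cdot b}$, the Shannon entropies of $|\psi|^2$ and $|\hat\psi|^2$ add up to at least $2\ln(e/2)$. By Jensen's inequality they are at most $2\ln\|\psi\|_1$ and $2\ln\|\hat\psi\|_1$. Hence $\|G\|_1\|\hat G\|_1\ge(e/2)\|G\|_2^2$. Since $\|G\|_1=\sigma_{tot}/2$ and $\|\hat G\|_1\le I_0$,
$$
I_0\ge e\,x. \eqno(7)
$$
This already excludes $I_0\to1$ for a black disk. Much more is true: \emph{at any energy, if $G\le M$ for all $b$, then}
$$
I_0^2\ \ge\ \frac{\pi^2}3\,\frac{x^3}{M-2x}. \eqno(8)
$$
Unitarity always allows $M=2$, and absorptive scattering has $M=1$.

The proof rests on the identity, valid for every $a>0$,
$$
\int_0^\infty q\,dq\,f(q)\sin qa=a\int_a^\infty\frac{G(a)-G(b)}{(b^2-a^2)^{3/2}}\,b\,db. \eqno(9)
$$
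With $J_0(qb)$ in place of $G(b)$, the right side equals $\sin qa$. This follows from an integration by parts and $\int_1^\infty J_1(zu)(u^2-1)^{-1/2}du=(\sin z)/z$. Integrating against $qf(q)$ gives Eq.~(9). The integrals may be interchanged because $|J_0(z)-J_0(zu)|\le Cz^{-1/2}\min\{1,z(u-1)\}$, which bounds the absolute $b$ integral uniformly in $q$.

Let $\pi m(v)$ be the area of the region where $G>v$. For $0<v<\max G$, take $a$ to be the largest radius at which $G=v$. Then $a^2\ge m(v)$, and for $b>a$ the numerator in Eq.~(9) is the length of the set of levels $u\in(0,v)$ with $G(b)\le u$. In the variable $\xi=b^2-a^2$, the weight in Eq.~(9) is $\frac a2\xi^{-3/2}d\xi$. The set of $\xi>0$ on which $G>u$ has length at most $m(u)-m(v)$, because $u<G<v$ there. As the weight decreases, its integral over the remaining $\xi$ is at least $a[m(u)-m(v)]^{-1/2}$. The left side of Eq.~(9) is at most $I_0$, so
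$$
I_0\ge\sqrt{m(v)}\int_0^v\frac{du}{\sqrt{m(u)-m(v)}}. \eqno(10)
$$
Apply H\"older's inequality, with exponents $3/2$ and $3$, to $\pi/2=\int_0^v(v^2-u^2)^{-1/2}du$. Together with Eq.~(10) it gives
$$
\Big(\frac\pi2\Big)^3m(v)\le I_0^2\int_0^v\frac{m(u)-m(v)}{(v^2-u^2)^{3/2}}\,du=I_0^2\int_0^v\frac{z\,|dm(z)|}{v^2\sqrt{v^2-z^2}}. \eqno(11)
$$
This also holds for $v\ge\max G$, where $m(v)=0$. Multiply by $v^3(V^2-v^2)^{-1/2}$ and integrate over $0<v<V$. On the left use $m(v)\ge m(V)$. On the right use $\int_z^Vv\,dv\,[(v^2-z^2)(V^2-v^2)]^{-1/2}=\pi/2$. The result is
$$
\frac{\pi^2}6V^3m(V)\le I_0^2\int_0^V[m(u)-m(V)]\,du. \eqno(12)
$$
A last integration over $0<V<M$ gives $\frac{\pi^2}{24}\int d^2b\,G^4\le I_0^2\int d^2b\,G(M-G)$. Since $(\int G^2)^3\le(\int G)^2\int G^4$ and $\int G^2=2x\int G$, Eq.~(8) follows.

Thus $I_0$ diverges in every approach to the black disk limit ($M=1$, $x\to1/2$). It also diverges at the unitarity limit ($M=2$, $x\to1$). When Eq.~(4) applies, $x$ may be replaced by $X-|\rho|/2$ in Eqs.~(7) and (8), which then contain only measured quantities.

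For monotone profiles the constants can be improved. Such a profile is an average of black disks, $G(b)={\rm Prob}(r>b)$, where the random radius $r$ vanishes with probability $1-G(0)$. A prime will denote an independent copy of a random variable. Eqs.~(2) and (3) become
$$
qf(q)=\langle rJ_1(qr)\rangle,\qquad\langle r^2\rangle=R^2,\qquad\langle|r^2-r'^2|\rangle=2\epsilon R^2. \eqno(13)
$$
We shall show that \emph{every monotone profile obeys}
$$
I_0\ge3x, \eqno(14)
$$
\emph{and that along any sequence of monotone profiles with $\epsilon\to0^+$}
$$
\liminf\ \epsilon I_0^2\ \ge\ \frac{32}{3\pi^2}\simeq1.08. \eqno(15)
$$

For Eq.~(14), consider in the half-plane ${\rm Re}\,p>0$ the function
$$
\Phi(p)=\int_0^\infty q\,dq\,f(q)e^{-pq}=\Big\langle1-(1+r^2/p^2)^{-1/2}\Big\rangle. \eqno(16)
$$
By Plancherel's theorem, the area integral of $|\Phi|^2$ over the half-plane is $\pi\int f^2q\,dq=\pi xR^2$. The first form shows that $|\Phi|<I_0$. The second shows that $\Phi$ is positive for real $p$ and is not real otherwise. Hence $\chi=\sqrt{\Phi/I_0}$ lies in the right half of the unit disk, and $\omega=(\chi^{-1}-\chi)/2$ maps the half-plane into itself. Solving for $\chi$ gives $\Phi=I_0\Psi(\omega)$, where $\Psi(p)=(\sqrt{p^2+1}-p)^2$.

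Now $\Psi$ is the function (16) for the profile $\max(1-b^2,0)$, so the area integral of $|\Psi|^2$ is $\pi/6$. Composition with a holomorphic self-map $\omega$ of the half-plane multiplies such an integral by at most $\kappa^2$, where $\kappa=\lim_{p\to+\infty}p/\omega(p)$ \cite{elliott}. Here $p^2\Phi\to R^2/2$, so $\kappa^2=2R^2/I_0$. Therefore $\pi xR^2\le\pi I_0R^2/3$, which is Eq.~(14).

For Eq.~(15) we need the amplitude of a large disk with a thin edge. Its factorization into a Fraunhofer pattern and a transform of the edge is familiar from nuclear diffraction \cite{frahn}. We use it in the following form. Superpose black disks of radii $w(L+y)\ge0$ with a possibly complex weight $d\nu_L(y)$. Suppose that, as $L\to\infty$, the integral $\int(1+|y|)|d\nu_L|$ stays bounded and $\int e^{iky}d\nu_L\to\phi(k)$. Then for $0<k_1<k_2<\infty$
$$
\frac1{\sqrt L}\int_{k_1/w}^{k_2/w}|F|\,q\,dq\ \to\ \int_{k_1}^{k_2}\frac{dk}{\sqrt{2\pi k}}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\big|\phi(k)e^{i\vartheta}+\phi(-k)e^{-i\vartheta}\big|. \eqno(17)
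$$
Indeed, with $q=k/w$ we have $|F|q\,dq=|\int d\nu_L\,(L+y)J_1(kL+ky)|\,dk$. For all $z>0$, $J_1(z)$ differs from $\sqrt{2/\pi z}\cos(z-3\pi/4)$ by at most $C/z$. Also $|\sqrt{L+y}-\sqrt L|\le|y|/\sqrt L$, and the convergence to $\phi$ is locally uniform by equicontinuity. Up to a uniformly small error, the integrand on the left is thus the one on the right taken at $\vartheta=kL-3\pi/4$. This phase becomes equidistributed on every $k$ interval, which proves Eq.~(17). For a real weight, the $\vartheta$ average equals $4|\phi(k)|/\pi$.

Apply this to $G$ and $f$, with $L=1/\epsilon$, $w=\epsilon R$ and $r=R(1+\epsilon y)$. By Eq.~(13),
$$
\langle|y|\rangle\le\frac{\langle|r^2-R^2|\rangle}{\epsilon R^2}\le2,\qquad\Big\langle|y-y'|\Big[1+\frac\epsilon2(y+y')\Big]\Big\rangle=1.
$$
Pass to a subsequence which realizes the lower limit in Eq.~(15) and on which $y$ converges in law to some $Y$. Fatou's lemma gives $\langle|Y-Y'|\rangle\le1$. Since $k_1$ and $k_2$ are arbitrary, Eq.~(17) gives
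$$
\liminf\ \epsilon I_0^2\ge\Big(\frac2\pi\Big)^3N^2,\qquad N=\int_0^\infty\frac{dk}{\sqrt k}\,|\langle e^{ikY}\rangle|. \eqno(18)
$$
It remains to show that $N^2\ge4\pi/3$, and we may suppose $N$ finite.

For real $a$ and $\delta>0$, integrating $\langle e^{ikY}\rangle$ against $k^{-1/2}e^{-\delta k-iak}$ shows that
$$
\sqrt\pi\,\big|\big\langle e^{i\pi/4}[\delta-i(Y-a)]^{-1/2}\big\rangle\big|\le N.
$$
The quantity being averaged has positive real and imaginary parts. Let $\delta\to0$ and apply Fatou's lemma to each part. We find that $Y$ has no atoms and that $U_+^2+U_-^2\le N^2/\pi$, where $U_\pm$ are the contributions to $\langle|Y-a|^{-1/2}\rangle$ from $Y>a$ and $Y<a$.

Let $Y(v)$, $0<v<1$, be the quantile function of $Y$. At $a=Y(v)$ we have $\sqrt{1-v}\,U_++\sqrt v\,U_-\le N/\sqrt\pi$. Multiplying by $\sqrt{v(1-v)}$ and integrating gives
$$
\iint_{u<v}\frac{W\,du\,dv}{\sqrt{Y(v)-Y(u)}}\le\frac{\sqrt\pi}8N,\qquad W=(1-u)\sqrt u+v\sqrt{1-v}. \eqno(19)
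$$
The weight has been chosen so that
$$
\iint_{u<v}\frac{W\,du\,dv}{\sqrt{v-u}}=\frac\pi4,\qquad\iint_{u<z<v}\frac{W\,du\,dv}{(v-u)^{3/2}}=\frac{3\pi}2z(1-z). \eqno(20)
$$
The first integral is $4B(3/2,5/2)$. In the second, the first term of $W$ contributes $\pi z-\frac{3\pi}4z^2-2\int_0^z\sqrt{u(1-u)}\,du$, and the other term contributes the same with $z\to1-z$. Integrate the second identity against $dY(z)$ and use $2\int z(1-z)\,dY(z)=\langle|Y-Y'|\rangle\le1$. This yields
$$
\iint_{u<v}W\,\frac{Y(v)-Y(u)}{(v-u)^{3/2}}\,du\,dv\le\frac{3\pi}4.
$$
H\"older's inequality for the first integral in Eq.~(20) now gives $(\pi/4)^3\le(\sqrt\pi N/8)^2(3\pi/4)$. Thus $N^2\ge4\pi/3$, and Eq.~(15) is proved.

We turn to upper bounds. None is possible over the whole $t$ axis, since a sharp disk has $I_0=\int_0^\infty|J_1|=\infty$. This divergence is the counterpart of the growth of the Lebesgue constants of Legendre series \cite{gronwall}. On a finite range, however,
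$$
\Lambda(z)\equiv\int_0^z|J_1(u)|\,du\le c\sqrt z,\qquad c=2(2/\pi)^{3/2}\simeq1.016, \eqno(21)
$$
and the asymptotic form of $J_1$ shows that $\Lambda(z)/\sqrt z\to c$.

To verify the inequality, let $j_n$ be the positive zeros of $J_1$. We use the standard facts \cite{watson} that $j_1\simeq3.832$, that $j_{n+1}-j_n>\pi$, that $J_0^2+J_1^2$ decreases, and that $|J_0(u)|\le\gamma(u)\equiv\sqrt{2/\pi u}$. For $z\le j_1$ we have $\Lambda=1-J_0\le\min(z^2/4,\,1.41)\le\sqrt z$. Since $\Lambda$ is the total variation of $J_0$, and $\gamma$ is convex and decreasing,
$$
\Lambda(j_n)\le1+2\sum_{i<n}\gamma(j_i)+\gamma(j_n)\le1+\frac2\pi\int_{j_1-\pi/2}^{j_n}\gamma(u)\,du<c\sqrt{j_n}-\frac12.
$$
For $j_n\le z\le j_{n+1}$ put $d=\min(z-j_n,2)$. Between $j_n$ and $z$, the function $\Lambda$ grows by at most $\gamma(j_n)d$, while $c\sqrt z$ grows by at least $\frac2\pi\gamma(j_n+2)d\ge\gamma(j_n)d/2$. The difference is at most $\gamma(j_1)<1/2$, so Eq.~(21) holds.

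This suggests the observable
$$
\Sigma(s,\tau)=\frac1{2c\sqrt\tau}\int_{-\tau^2/R^2}^0dt\,\sqrt{\frac1\pi\frac{d\sigma}{dt}}. \eqno(22)
$$
\emph{For a monotone profile, at any energy and for any $\tau>0$,}
$$
\Sigma(s,\tau)\le\min\Big\{G(s,0)^{3/4},\ 1-\frac{\epsilon^2}8\Big\}+\frac1c\sqrt{\frac{\tau(X-x)}2}. \eqno(23)
$$
The last term bounds the contribution of ${\rm Re}F$, by the Schwarz inequality and $\int({\rm Re}F)^2q\,dq=(X-x)R^2$. By Eqs.~(13) and (21), the contribution of $f$ is at most $\langle u\rangle$, where $u=\sqrt{r/R}$. Since $\langle u^4\rangle=1$ and $u\ne0$ with probability $G(0)$, H\"older's inequality gives $\langle u\rangle\le G(0)^{3/4}$. Next, $(u^2-1)^2\le u^4-4u+3$ implies $\langle(u^2-u'^2)^2\rangle\le8(1-\langle u\rangle)$. Also $\langle(u^2+u'^2)^2\rangle\le4$. The Schwarz inequality for $2\epsilon=\langle|u^4-u'^4|\rangle$ then gives $\epsilon^2\le8(1-\langle u\rangle)$, which completes the proof of Eq.~(23).

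We can now state the corrected sum rule. \emph{For monotone profiles with a dominant imaginary part,}
$$
\lim_{\tau\to\infty}\ \liminf_{s\to\infty}\ \Sigma(s,\tau)=1\quad\hbox{\it if and only if}\quad\frac{\sigma_{el}}{\sigma_{tot}}\to\frac12. \eqno(24)
$$
If the limit is $1$, Eq.~(23) forces $\epsilon\to0$, and also $G(s,0)\to1$. Conversely,
$$
|f(q)-RJ_1(qR)/q|\le\tfrac12\langle|r^2-R^2|\rangle\le\epsilon R^2.
$$
So $\epsilon\to0$ gives $\Sigma(s,\tau)\to\Lambda(\tau)/(c\sqrt\tau)$, which tends to $1$. This also shows that the constant $c$ is the best possible. No assumption about the zeros of the amplitude has been made.

Eq.~(23) has two further consequences. First, the central absorption is now bounded from both sides. When the real part is neglected, $\Sigma(s,\tau)^{4/3}\le1-\eta(s,0)\le I_0(s)$ for every $\tau$. Second, suppose that Eq.~(4) holds with $\rho=O(1/\ln s)$, and that $\sigma_{tot}=O(\ln^2s)$. Then the part of $I_0$ coming from any fixed range $|t|\le T$ is at most
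$$
c\,T^{1/4}\sqrt R+\tfrac12R\sqrt{T|\rho|}=O(\sqrt{\ln s}).
$$
We shall see that this growth is attained.

An attractive feature of the proposal of Ref.~\cite{pss} was that it did not depend on the colliding particles. A universal limit does exist for the full integral. Consider a Born term $\lambda(s)e^{-h(b)}$ with $\lambda\to\infty$, unitarized as
$$
\tilde F(s,b)=g(z),\qquad z=h(b)-\ln\lambda. \eqno(25)
$$
We assume that $h$ is real and twice continuously differentiable in the plane, with $h'>0$ at large $b$ and $h''/h'^2\to0$. This is the von Mises condition of extreme value theory. It covers Gaussian, exponential and stretched exponential tails, with power prefactors. The fixed function $g$ may be complex. It is twice continuously differentiable, and $|g(z)-\theta(-z)|$, $|g'|$ and $|g''|$ are at most $Ce^{-|z|}$, where $\theta$ is the step function. An energy dependent unit of length may be included, since it affects neither $I_0$ nor $X$.

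Let $b_*$ be the radius at which $z=0$, and put $w=1/h'(b_*)$ and $L=b_*/w$. \emph{Then $L\to\infty$ and}
$$
\frac{I_0}{\sqrt L}\to K,\qquad L(1-2X)\to2\int_{-\infty}^\infty({\rm Re}\,g-|g|^2)\,dz, \eqno(26)
$$
\emph{where $K$ is the right side of Eq.~(17) with $k_1=0$, $k_2=\infty$ and $\phi(k)=-\int g'(z)e^{ikz}dz$.}

To prove this, note that $(1/h')'\to0$ implies $bh'\to\infty$, and hence $L\to\infty$. Choose $b_0$ beyond which $h'>0$ and both $d\ln h'/dz=h''/h'^2$ and $d\ln b/dz=1/(bh')$ are at most $1/10$ in modulus. For $b\ge b_0$, the ratios $wh'(b)$ and $b/b_*$ then lie between $e^{-|z|/10}$ and $e^{|z|/10}$, and they tend to $1$ at fixed $z$. Hence $y=(b-b_*)/w$ tends to $z$ and obeys $|y|\le|z|e^{|z|/10}$. Taking $b=b_0$ shows that $b_*$, $w$ and $1/w$ are $O(\lambda^{1/10})$. For $b\le b_0$, the function $1-\tilde F$ and its first two derivatives are $O(1/\lambda)$, so this region is negligible in each integral below.

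Dominated convergence now gives
$$
\frac{\sigma_{tot}}{2\pi b_*^2}\to1,\qquad\frac{\sigma_{tot}-2\sigma_{el}}{4\pi b_*w}\to\int({\rm Re}\,g-|g|^2)\,dz,
$$
which is the second limit in Eq.~(26). It also verifies the hypotheses of Eq.~(17) for $d\nu_L=-d\tilde F$. The range $q<k_1/w$ contributes at most $C\sqrt{k_1L}$ to $I_0$, by Eq.~(21). For large $q$ we use $|\nabla^2\tilde F|\le Ch'^2e^{-|z|}$ for $b\ge b_0$, which gives $\int|\nabla^2\tilde F|^2b\,db\le Cb_*/w^3$. By the Schwarz inequality and Plancherel's theorem,
$$
\int_{k_2/w}^\infty|F|\,q\,dq\le\frac w{\sqrt2\,k_2}\Big(\int|\nabla^2\tilde F|^2b\,db\Big)^{1/2}\le\frac{C\sqrt L}{k_2}.
$$
Letting $k_1\to0$ and $k_2\to\infty$ proves the first limit.

The eikonal model, the standard example of an expanding black disk \cite{chengwu}, has $g=1-\exp(-e^{-z-i\alpha})$ with a constant phase $|\alpha|<\pi/2$. Here $\phi(k)=e^{\alpha k}\Gamma(1-ik)$, and $|\Gamma(1-ik)|^2=\pi k/\sinh\pi k$. The integral in Eq.~(26) is of Frullani type and equals $\ln(2\cos\alpha)$. Therefore $I_0^2(1-2X)\to2K^2\ln(2\cos\alpha)$, with
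$$
K=\sqrt2\int_0^\infty\frac{dk}{\sqrt{\sinh\pi k}}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\sqrt{\cos^2\vartheta+\sinh^2\alpha k}. \eqno(27)
$$
The limit depends on the phase alone. For $\alpha=0$, the integral $\int_0^\infty(\sinh u)^{-1/2}du=\Gamma(1/4)^2/(2\sqrt\pi)$ gives $K=\sqrt2\,\Gamma(1/4)^2/\pi^{5/2}\simeq1.063$. We obtain the universal sum rule
$$
\Big(1-\frac{2\sigma_{el}}{\sigma_{tot}}\Big)\left[\frac12\int_{-\infty}^0dt\,\sqrt{\frac1\pi\frac{d\sigma}{dt}}\ \right]^2\ \to\ \frac{4\ln2\ \Gamma(1/4)^4}{\pi^5}\simeq1.566. \eqno(28)
$$
The overlap function, its range and the energy dependence of $\lambda$ have all dropped out. Within this class of eikonals, nucleons, mesons and nuclei share the same limit.

If $\lambda\propto s^\Delta$ and $bh'/h\to\beta>0$, Eq.~(26) gives $I_0\simeq K\sqrt{\beta\Delta\ln s}$. The growth comes from $|t|$ of order $1/w^2$. For an exponential tail $w$ tends to a constant, so the growth $\sqrt{\ln s}$ already occurs in a fixed range of $t$, as stated above.

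The real Gaussian eikonal is an explicit counterexample to the upper bound in Eq.~(6). It has $\delta_R=0$, a monotone $\eta$, a Gaussian tail and $\eta(s,0)\to0$, yet $I_0\to\infty$. The step which fails is the replacement of $|{\rm Im}F|$ by ${\rm Im}F$. Ref.~\cite{pss} regarded zeros of ${\rm Im}F$ as harmless provided they stay at finite $t$. For an expanding disk they move towards $t=0$, and the secondary maxima eventually dominate the integral.

Eq.~(26) also shows how close our lower bounds are to optimal. For the monotone edge $g=\frac12{\rm erfc}(z/\sqrt2)$ with $h\propto b^2$, we have $\phi=e^{-k^2/2}$ and
$$
\epsilon I_0^2\to4\sqrt2\,\Gamma(1/4)^2/\pi^{7/2}\simeq1.35.
$$
The power of $1-2x$ in Eqs.~(8) and (15) therefore cannot be improved. For monotone profiles, the least possible limit of $I_0\sqrt\epsilon$ lies between $1.03$ and $1.17$; we have not found its exact value. Likewise, a Gaussian profile shows that the best constant in Eq.~(14) lies between $3$ and $4$.

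Finally, one may ask what would follow if the original sum rule did hold, with $\eta(s,0)\to0$ and $I_0\to1$. By Eqs.~(7) and (14), the upper limit of $x$ would be at most $1/e$ in general, and at most $1/3$ for monotone profiles. The total cross-section would be restricted too. Make the usual assumption \cite{jin} that Eq.~(2) converges for $0<t<4m_\pi^2$, with ${\rm Im}F(s,t)\le C(t)\,s$ there. \emph{Then}
$$
\limsup_{s\to\infty}\ \frac{\sigma_{tot}}{\ln^2(s/s_0)}\le\frac\pi{8m_\pi^2}. \eqno(29)
$$
The constant is one eighth of the \L ukaszuk--Martin value \cite{lukaszuk}, and one quarter of the value for a black disk.

To see this, put $\ell=\ln(s/s_0)/(2m_\pi)$. Since $G\ge0$, the bound at $t$ close to $4m_\pi^2$ implies $\int_{b>(1+\delta)\ell}d^2b\,G\to0$ for every $\delta>0$. Take a sequence of energies which realizes the upper limit, and on which the bounded functions $G(s,\ell b)$ converge weakly to some $G_\infty$. This limit vanishes outside the unit disk. The rescaled transforms converge pointwise to its transform $f_\infty$, including at $q=0$.

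The negative part of $f$ has integral at most $[I_0-G(s,0)]/2\to0$ with respect to $q\,dq$, and this integral is unchanged by rescaling. Fatou's lemma gives $f_\infty\ge0$ and $\int f_\infty\,q\,dq\le1$. So $G_\infty$ is continuous and positive definite, with $G_\infty(0)\le1$. By the solution of Tur\'an's problem for the ball \cite{turan}, such a function supported in the unit disk has integral at most $\pi/4$. Hence $\limsup\sigma_{tot}/\ell^2\le\pi/2$, which is Eq.~(29).

The constant is optimal under these assumptions. Take $\delta_R=0$, and let $G(b)$ be the fractional overlap of two disks of diameter $\ell$ whose centers are a distance $b$ apart. Then $f\ge0$, $I_0=G(0)=1$ and $\sigma_{tot}=\pi\ell^2/2$. The original sum rule is thus a consistent possibility, but it is a strong condition on the shape of the profile which total absorption does not supply.

Present energies are far from the limits (24) and (28). At $13$ TeV, TOTEM finds $X=0.281\pm0.009$ \cite{totem}, and the simplest single-scale eikonals do not describe the dip region \cite{li}. The inequalities (7), (8), (14) and (23), on the other hand, hold at every energy. In particular, under the premises of Ref.~\cite{pss}, a measurement of $X$ above $1/3+|\rho|/2$ at a future collider would by itself imply $I_0>1$. Measured values of $\Sigma(s,\tau)$ and $I_0(s)$, together with $\rho$, would bracket the central absorption without a fit to the phase.

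\begin{thebibliography}{99}

\bibitem{froissart} M. Froissart, {\it Phys. Rev.} {\bf 123} (1961) 1053.

\bibitem{martin} A. Martin, {\it Phys. Rev.} {\bf 129} (1963) 1432.

\bibitem{pss} G. Pancheri, Y. Srivastava and N. Staffolani, arXiv:hep-ph/0406321; {\it Acta Phys. Polon.} {\bf B36} (2005) 749.

\bibitem{grau} A. Grau, S. Pacetti, G. Pancheri and Y.N. Srivastava, {\it Phys. Lett.} {\bf B714} (2012) 70, arXiv:1206.1076.

\bibitem{fagundes} D.A. Fagundes {\it et al.}, {\it Phys. Rev.} {\bf D88} (2013) 094019, arXiv:1306.0452.

\bibitem{review} G. Pancheri and Y.N. Srivastava, {\it Eur. Phys. J.} {\bf C77} (2017) 150, arXiv:1610.10038.

\bibitem{alkin} A. Alkin, E. Martynov, O. Kovalenko and S.M. Troshin, {\it Phys. Rev.} {\bf D89} (2014) 091501, arXiv:1403.8036.

\bibitem{kmr} V.A. Khoze, A.D. Martin and M.G. Ryskin, {\it Phys. Lett.} {\bf B784} (2018) 192, arXiv:1806.05970.

\bibitem{bh} M.M. Block and F. Halzen, {\it Phys. Rev. Lett.} {\bf 107} (2011) 212002.

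\bibitem{edge} M.M. Block, L. Durand, F. Halzen, L. Stodolsky and T.J. Weiler, {\it Phys. Rev.} {\bf D91} (2015) 011501, arXiv:1409.3196.

\bibitem{beckner} W. Beckner, {\it Ann. Math.} {\bf 102} (1975) 159; I. Bia\l ynicki-Birula and J. Mycielski, {\it Commun. Math. Phys.} {\bf 44} (1975) 129.

\bibitem{elliott} S.J. Elliott and A. Wynn, {\it Proc. Edinburgh Math. Soc.} {\bf 54} (2011) 373.

\bibitem{frahn} W.E. Frahn and R.H. Venter, {\it Ann. Phys.} {\bf 24} (1963) 243; E.V. Inopin and Yu.A. Berezhnoy, {\it Nucl. Phys.} {\bf 63} (1965) 689.

\bibitem{gronwall} T.H. Gronwall, {\it Math. Ann.} {\bf 74} (1913) 213.

\bibitem{watson} G.N. Watson, ``A Treatise on the Theory of Bessel Functions'', 2nd ed., Cambridge University Press (1944).

\bibitem{chengwu} H. Cheng and T.T. Wu, {\it Phys. Rev. Lett.} {\bf 24} (1970) 1456.

\bibitem{jin} Y.S. Jin and A. Martin, {\it Phys. Rev.} {\bf 135} (1964) B1375.

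\bibitem{lukaszuk} L. \L ukaszuk and A. Martin, {\it Nuovo Cim.} {\bf A52} (1967) 122.

\bibitem{turan} C.L. Siegel, {\it Acta Math.} {\bf 65} (1935) 307; D.V. Gorbachev, {\it Math. Notes} {\bf 69} (2001) 313; M.N. Kolountzakis and Sz.Gy. R\'ev\'esz, {\it Proc. Amer. Math. Soc.} {\bf 131} (2003) 3423.

\bibitem{totem} G. Antchev {\it et al.} (TOTEM Collaboration), {\it Eur. Phys. J.} {\bf C79} (2019) 103.

\bibitem{li} J. Li, arXiv:2611.28140.

\end{thebibliography}
\end{document}
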